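\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Binomial and Gaussian Moments\\ on an Arithmetic Progression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a logarithmic additive error, the largest $k$ for which
$n$ unbiased bits can be $k$-wise independent while their sum stays in one
residue class modulo $m\ge3$. The answer is
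$\kappa_mn+O(\log(2+n/m^2))$, uniformly in $m$, where $\kappa_m$ is given by
explicit equations in elliptic functions; for example,
$\kappa_3\approx0.289$. Previously only the order of magnitude was known, by
work of Boppana, H\aa stad, Lee and Viola. The same proof shows that an
integer-valued random variable can share $\tau_*\sigma^2+O(\log(2+\sigma))$
moments with a Gaussian of variance $\sigma^2$, and no more, where
$\tau_*\approx10.94$. We also find which laws the sum modulo $m$ can have up
to an exponentially small error. In particular, the threshold for
equidistribution modulo $3$ is $k=n/2$.
\end{abstract}

{\small
\noindent\textbf{Keywords:} discrete moment problem; $k$-wise independence;
constrained equilibrium measure

\noindent\textbf{Mathematics Subject Classification:} 44A60, 60E05, 31A15, 68Q87}

\section{Introduction}\label{intro}

How independent can $n$ fair bits be if their sum is required to lie in a
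given residue class? Call a random $x\in\{0,1\}^n$ \emph{$k$-wise uniform} if
any $k$ of its coordinates are independent and unbiased, and write
$|x|=\sum x_i$. For $n\ge m$ let $k_{m,c}(n)$ be the largest $k$ for which
some $k$-wise uniform $x$ satisfies $|x|\equiv c\pmod m$ with probability
one. Parity gives $k_{2,c}(n)=n-1$. Our aim is to find the asymptotic value
of $k_{m,c}(n)$ for all $m\ge3$.

This is a truncated moment problem: it asks how many moments of the binomial
law are realizable on an arithmetic progression. Its limiting form for large
$m$ asks for the largest $k=k(\sigma,u)$ such that some integer-valued random
variable has the same first $k$ moments as the Gaussian of mean $u$ and
variance $\sigma^2$. That question occurs in the lattice Boltzmann method,
where one seeks positive weights on integer velocities which reproduce the
moments of a Maxwellian; see \cite{KCA} for solutions of low order.

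Modular tests are a standard source of limitations on pseudorandom
distributions \cite{LV}. Their behavior under bounded independence was
studied by Boppana, H\aa stad, Lee and Viola \cite{BHLV}, who proved that
$k_{m,c}(n)+1$ lies between two constant multiples of $n/m^2+1$. They also
showed that for odd $m$ there is some $\kappa<1$ such that $\kappa n$-wise
uniformity forces $|x|$ to be equidistributed modulo $m$, with exponentially
small error. Applications of their construction appear in \cite{DILV}. These
results leave both thresholds undetermined, and as far as we know it had not
been shown for any $m\ge3$ that $k_{m,c}(n)/n$ converges.

We obtain both thresholds. The first is given by the next two theorems.

\begin{theorem}\label{thmA}
There are numbers $\kappa_m>0$ and an absolute constant $C$ such that for all
$n\ge m\ge3$ and all $c$,
\[
 |k_{m,c}(n)-\kappa_mn|\le C\log(2+n/m^2).
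\]
\end{theorem}

\begin{theorem}\label{thmB}
The limit $\tau_*=\lim_{m\to\infty}4m^2\kappa_m$ exists, and there is an
absolute constant $C$ such that for all $\sigma>0$ and all real $u$,
\[
 |k(\sigma,u)-\tau_*\sigma^2|\le C\log(2+\sigma).
\]
\end{theorem}

The constants are determined by two equations in two unknowns, written out in
Section~\ref{explicit}. Solving these numerically gives
\[
 \kappa_3\approx0.289,\qquad \kappa_4\approx0.1666,\qquad \tau_*\approx10.94 ;
\]
the proofs make no use of these approximate values.

When an exponentially small error is permitted, the answer is different and
elementary. Bounded independence then controls all frequencies of $|x|$ below
a cutoff and none above it.

\begin{theorem}\label{thmC}
Let $0<\kappa<1$ and $\theta_\kappa=2\arccos(1-\kappa)$.

\smallskip\noindent
(a) If $0<\theta<\theta_\kappa$, there is a $\delta>0$ such that for large
$n$ every $\lfloor\kappa n\rfloor$-wise uniform $x$ satisfies
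$|\EE e^{i\theta|x|}|\le e^{-\delta n}$.

\smallskip\noindent
(b) Let $p$ be a probability distribution on $\ZZ/m\ZZ$ with
$\sum_tp(t)e^{i\theta t}=0$ for every multiple $\theta$ of $2\pi/m$ in
$(0,\theta_\kappa]$. There is a $\delta>0$ such that for large $n$, and for
some $\lfloor\kappa n\rfloor$-wise uniform $x$, the law of $|x|$ modulo $m$
is within $e^{-\delta n}$ of $p$ in total variation.
\end{theorem}

For odd $m$ the threshold for equidistribution is therefore
$\kappa=1-\sin(\pi/2m)$; see Remark~\ref{last}. For $m=3$ there are three
regimes. If $\kappa<\kappa_3$ the sum can always be divisible by $3$. If
$\kappa_3<\kappa<1/2$ it cannot, but the exceptional probability can be
exponentially small. If $\kappa>1/2$ each residue has probability $1/3+o(1)$.

We now describe the method and what it takes from earlier work. Realizability
on a discrete set is tested by polynomials whose roots form pairs of adjacent
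points. These are classical \cite{KS}. They were used to give complete
criteria on the nonnegative integers by Infusino, Kuna, Lebowitz and Speer
\cite{IKLS}, and on $\ZZ$ by Infusino and Onnis \cite{IO}. We use one such
polynomial, whose roots follow an equilibrium measure with bounded density,
in the sense of \cite{Ra,DS}. For the Gaussian this measure is that of Douglas
and Kazakov \cite{DK} (see \cite{LM,LW} for rigorous treatments). For the
binomial law we construct it from a theta quotient of the kind which solves
Zolotarev's problem \cite{Ak}. As in \cite{BHLV}, a realizing measure is
obtained by restricting the given law to the progression and correcting its
moments. We express the correction by Poisson summation, which was applied to
the Douglas--Kazakov transition in \cite{GM}. The main point is that a single
complex saddle then decides the problem in both directions. If its exponent
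is negative, the correction preserves positivity. If it is positive, the
polynomial, multiplied by a suitable square, has negative expectation. The
change occurs well beyond the Douglas--Kazakov transition, which in the
normalization of Theorem~\ref{thmB} lies at $\pi^2/2$.

Section~\ref{setup} puts the binomial and Gaussian problems in a common form.
Section~\ref{profiles} constructs the polynomial from a limiting density of
roots, and Section~\ref{conditions} derives a sufficient and a necessary
condition for realizability. In Section~\ref{critical} we find densities for
which the two conditions meet, and prove Theorems~\ref{thmA} and \ref{thmB}.
Theorem~\ref{thmC} is proved in Section~\ref{general}. An appendix records the
form of Stirling's formula that we need.

\section{The moment problem on a lattice}\label{setup}

We rescale so that the progression is $\Lambda=\alpha+\ZZ$, and the moments to
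be realized are those of a centered random variable $X$ of variance $N$. In
the \emph{binomial case}, where for later use we allow any $m\ge1$, let $S_n$
be a sum of $n$ independent fair bits and put
\[
 \eps=\frac1{2m},\qquad N=\eps^2n,\qquad X=\frac{S_n-n/2}m,\qquad
 \alpha=\frac{c-n/2}m,
\]
\[
 W(x)=\frac{m\,2^{-n}\,n!}{\Gamma(n/2+mx+1)\,\Gamma(n/2-mx+1)}.
\]
In the \emph{Gaussian case} put $\eps=0$, $N=\sigma^2$ and $\alpha=-u$, and let
$W(x)=(2\pi N)^{-1/2}e^{-x^2/2N}$ be the density of $X$. In both cases $W$ is
entire and is nonnegative on $\Lambda$.

Write $L(P)=\EE P(X)$. We say that \emph{degree $k$ is realizable} if some
probability measure $\mu$ on $\{x\in\Lambda:W(x)>0\}$ satisfies
$\int P\,d\mu=L(P)$ whenever $\deg P\le k$. In the binomial case, for $k\le n$,
this is equivalent to $k\le k_{m,c}(n)$. Indeed, $k$-wise uniformity fixes the
first $k$ moments of $|x|$. Conversely, choose $|x|$ according to $\mu$ and then
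$x$ uniformly among strings of that weight. A product of $j\le k$ distinct
coordinates then has mean $\EE\binom{|x|}j/\binom nj=2^{-j}$.

\begin{lemma}\label{poisson}
Let $P$ be a real polynomial, of degree at most $n-2$ in the binomial case,
and let
\[
 I_\theta(P)=\int_{\mathbb R}P(x)W(x)e^{i\theta x}\,dx .
\]
The path of integration may be moved to any horizontal line, and
\begin{equation}\label{defect}
 D(P):=\sum_{x\in\Lambda}P(x)W(x)-L(P)
 =2\Re\sum_{j\ge1}e^{-2\pi ij\alpha}I_{2\pi j}(P).
\end{equation}
In the binomial case, $\EE[P(X)e^{i\theta X}]=I_\theta(P)$ for
$|\theta|\le\pi m$.
\end{lemma}

\begin{proof}
In the Gaussian case this is Poisson summation. In the binomial case, with
$t=n/2+mx$, the reflection formula gives
\[
 W(x)=\frac{m\,2^{-n}n!\,\sin\pi t}{\pi t(1-t)\cdots(n-t)} .
\]
Thus $PW=O(|x|^{-3})$ in horizontal strips. Moving the path to $\pm i\infty$
shows that $I_\theta(P)=0$ for $|\theta|\ge\pi m$. Poisson summation over
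$(\ZZ-n/2)/m$ now gives the last assertion, and in particular $L=I_0$. Poisson
summation over $\Lambda$ gives \eqref{defect}.
\end{proof}

On the exponential scale $W(Nz)$ behaves as $e^{-NV(z)}$ (see
Appendix~\ref{app}), where
\[
 V(0)=0,\qquad V'(z)=\eps^{-1}\artanh(\eps z).
\]
The function $V$ is analytic off the real rays $|x|\ge1/\eps$ and continuous
on the closed upper half plane. Here and below, formulas at $\eps=0$ are read
as limits, so that $V(z)=z^2/2$ in that case.

\section{Profiles and their polynomials}\label{profiles}

\begin{definition}\label{defprofile}
Let $0\le\eps\le1/2$ and $0\le b<a<1/\eps$. Let $\rho:\mathbb R\to[0,1]$ be even,
continuous, nonincreasing on $[0,\infty)$, equal to $1$ on $(-b,b)$ and equal to
$0$ off $(-a,a)$. Suppose that $\tau:=\int\rho$ satisfies $0<\tau<\eps^{-2}$.
For $\Im z>0$ put
\[
 g(z)=\int\log(z-t)\rho(t)\,dt,\qquad F(z)=V'(z)-g'(z).
\]
We call $\rho$ a \emph{profile} if

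\smallskip\noindent
(i) $F$ extends continuously to $(-1/\eps,1/\eps)$, with $\Re F=0$ on $[b,a]$;

\smallskip\noindent
(ii) $\Re F>0$ in the open first quadrant.

\smallskip\noindent
A family of profiles is \emph{compact} if it is indexed by a compact set, and
$\eps$, $a$, $b$ and $F(x)$ are jointly continuous in the index and in
$x\in(-1/\eps,1/\eps)$.
\end{definition}

Note that $\Im F=\pi\rho$ on $(-1/\eps,1/\eps)$. Choose the real number $\gamma$
so that
\[
 U(z)=\Re\bigl(g(z)-V(z)\bigr)-\gamma
\]
vanishes on $[b,a]$. Then $U(x+iy)$ is even in $x$, and
\[
 \partial_xU=-\Re F,\qquad \partial_yU=\Im F.
\]
Hence $U(x+iy)$ decreases in $|x|$, strictly if $y>0$. On the real axis,
\begin{equation}\label{Usign}
 U(x)\ge0\ \text{ for }|x|\le a,\qquad U(x)\le0\ \text{ for }|x|\ge b .
\end{equation}

In this section and the next we fix a compact family and a compact interval
$[y_0,y_1]\subset(0,\infty)$. Constants depend only on these, and $N$ is assumed
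large. In particular all estimates are uniform in $\alpha$, and
$\tau N+2\le n-2$ in the binomial case.

\begin{lemma}\label{tail}
There are constants $x_0>a$ and $\delta>0$ such that
\[
 U(x+iy)\le U(x_0+iy)-\delta\log(x/x_0)\qquad(x\ge x_0,\ 0\le y\le y_1).
\]
\end{lemma}

\begin{proof}
For $z=x+iy$ with $x>a$ and $0<y\le y_1$,
\[
 \Re V'(z)=\frac1{2\eps}\artanh\frac{2\eps x}{1+\eps^2|z|^2}
 \ge\frac x{1+\eps^2|z|^2},\qquad |g'(z)|\le\frac\tau{x-a}.
\]
Thus $x\Re F\ge(\eps^2+(1+y_1^2)/x^2)^{-1}-\tau x/(x-a)$. By compactness
$\eps^2\le(\tau+2\delta)^{-1}$ for some $\delta>0$, so $x\Re F\ge\delta$ for
large $x$. Integrate in $x$; the case $y=0$ follows by continuity.
\end{proof}

\begin{lemma}\label{nodes}
There is a set $Y\subset\Lambda$, with $\tau N-2<|Y|\le\tau N$, such that
$\Omega(z)=\prod_{y\in Y}(z-y/N)$ has the following properties.

\smallskip\noindent
(a) $|\log\Omega(z)-Ng(z)|\le C+2\log(1+|z|)$ for $\Im z\ge y_0$.

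\smallskip\noindent
(b) $\Omega(x/N)\ge0$ for all $x\in\Lambda$, and
\[
 \sum_{x\in\Lambda}(1+x^2/N^2)\,\Omega(x/N)W(x)\le N^Ce^{N\gamma}.
\]

\smallskip\noindent
(c) $|\Omega'(y/N)|\,W(y)\ge N^{-C}e^{N\gamma}$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Let $M(x)=N\int_{-\infty}^{x/N}\rho$ and $\xi_j=\alpha+2j$. Put the pair
$\{\xi_j,\xi_j+1\}$ into $Y$ when
$\lfloor M(\xi_{j+1})/2\rfloor>\lfloor M(\xi_j)/2\rfloor$. Since $\rho\le1$,
these integers differ by at most one, so $|Y|=2\lfloor\tau N/2\rfloor$. Each
pair contributes to $\Omega$ a factor which is nonnegative on $\Lambda/N$.
Moreover,
\begin{equation}\label{where}
 |y|\le Na+2\ \text{ for }y\in Y,\qquad
 |x|\ge Nb-2\ \text{ for }x\in\Lambda\setminus Y .
\end{equation}

The signed measure $\nu=\sum_{y\in Y}\delta_{y/N}-N\rho\,dt$ is supported in
$J=[-a-1,a+1]$. Its total mass is at most $2$, and its distribution function at
most $4$, in absolute value. Integration by parts gives
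\[
 \Bigl|\int\phi\,d\nu\Bigr|\le2\sup_J|\phi|+4\operatorname{Var}_J\phi .
\]
Taking $\phi(t)=\log(z-t)$ proves (a).

For real $s$ take $\phi(t)=\log\max(|s-t|,1/N)$. Its variation on $J$ is
$O(\log N)$, and $0\le N\int\phi\rho-N\Re g(s)\le2$. Hence
\begin{equation}\label{realest}
 \Bigl|\sum_{y\in Y}\phi(y/N)-N\Re g(s)\Bigr|\le C\log N+2\log(1+|s|).
\end{equation}
The sum here is at least $\log|\Omega(s)|$, and it equals
$\log|\Omega'(s)|-\log N$ when $Ns\in Y$.

By \eqref{Usign}, \eqref{where} and the boundedness of $F$ near $[-a,a]$, we have
$NU(s)\ge-C$ for $Ns\in Y$ and $NU(s)\le C$ for $Ns\in\Lambda\setminus Y$. Now (c)
follows from \eqref{realest} and \eqref{stirling}. By \eqref{realest} and
\eqref{entropy}, the term $x=Ns$ in (b) is at most
$N^C(1+|s|)^5e^{N\gamma+NU(s)}$, and it vanishes if $x\in Y$. Summing, with
Lemma~\ref{tail} for $|s|\ge x_0$, proves (b).
\end{proof}

Define an analytic function $B$ on the upper half plane by
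\begin{equation}\label{B}
 \Omega(z)W(Nz)=N^{-1/2}B(z)\,e^{N(g(z)-V(z))}.
\end{equation}
By Lemma~\ref{nodes}(a) and Lemma~\ref{weight}(a), in $\Im z\ge y_0$ we have
$|B(z)|\le C(1+|z|)^3$, and $1/B$ is bounded on bounded sets, uniformly in $N$.
The monotonicity of $U$ and Lemma~\ref{tail} then give, for $\eta\in[y_0,y_1]$,
\begin{equation}\label{line}
 \int_{\Im z=\eta}(1+|z|)^2\,|\Omega(z)W(Nz)|\,|dz|\le Ce^{N(\gamma+U(i\eta))}.
\end{equation}

Let $l_y$, $y\in Y$, be the Lagrange basis polynomials for the nodes $Y$, so that
$l_y(Nz)=\Omega(z)/\bigl((z-y/N)\Omega'(y/N)\bigr)$. Move the path in
$I_\theta(l_y)$ to height $N\eta$. From \eqref{line} and Lemma~\ref{nodes}(c) we
obtain
\begin{equation}\label{lagrange}
 |I_{\pm\theta}(l_y)|\le N^C\,W(y)\,e^{N(U(i\eta)-\theta\eta)}\qquad(\theta\ge0).
\end{equation}

\section{Conditions for realizability}\label{conditions}

We call $i\eta$, $\eta>0$, a \emph{saddle} of a profile if $F(i\eta)=2\pi i$ and
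$F'(i\eta)>0$. Its \emph{exponent} is
\[
 A=U(i\eta)-2\pi\eta .
\]

\begin{theorem}\label{dichotomy}
Suppose that each profile of a compact family has a saddle, depending
continuously on the index. There is a constant $C_1$ such that for $N\ge C_1$:

\smallskip\noindent
(a) if $NA\le-C_1\log N$, every degree $k\le\tau N-3$ is realizable;

\smallskip\noindent
(b) if $NA\ge C_1\log N$, no degree $k\ge\tau N+2$ is realizable.
\end{theorem}

\begin{proof}
Choose $(y_0,y_1)$ to contain all the values of $\eta$.

\smallskip\noindent
(a) Let
\begin{equation}\label{mu}
 \mu=\sum_{x\in\Lambda}W(x)\delta_x-\sum_{y\in Y}D(l_y)\delta_y .
\end{equation}
If $\deg P<|Y|$ then $P=\sum_yP(y)l_y$, and so $\int P\,d\mu=L(P)$. In particular
$\mu$ has mass one. By \eqref{defect} and \eqref{lagrange}, summing a geometric
series, $|D(l_y)|\le N^Ce^{NA}W(y)$. This is at most $W(y)$ if $C_1$ is large.
Then $\mu$ is nonnegative, and it vanishes where $W$ does.

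\smallskip\noindent
(b) For real $\varphi$ let
\[
 Q(z)=\Bigl(\cos\varphi+\frac z\eta\sin\varphi\Bigr)^2,\qquad
 P(x)=Q(x/N)\,\Omega(x/N).
\]
Then $P\ge0$ on $\Lambda$ and $\deg P\le\tau N+2$, so it suffices to find
$\varphi$ with $L(P)<0$. Put $\Phi(z)=g(z)-V(z)+2\pi iz$. By \eqref{B},
\[
 I_{2\pi}(P)=N^{1/2}\int_{\Im z=\eta}Q(z)B(z)e^{N\Phi(z)}\,dz .
\]
On this line $\Re\Phi$ has its strict maximum $\gamma+A$ at $i\eta$, where
$\Phi'=0$ and $\Phi''=-F'(i\eta)<0$. The tails are controlled by Lemma~\ref{tail}.
Near $i\eta$ the functions $B$ and $1/B$ are bounded uniformly in $N$, and so is
$B'$, by Cauchy's estimate. Since $Q(i\eta)=e^{2i\varphi}$, Laplace's method gives
\[
 I_{2\pi}(P)=\sqrt{2\pi/F'(i\eta)}\;B(i\eta)\,e^{N\Phi(i\eta)}
 \bigl(e^{2i\varphi}+o(1)\bigr),
\]
uniformly in $\varphi$ and over the family. We may therefore choose $\varphi$ so
that
\[
 \Re\bigl(e^{-2\pi i\alpha}I_{2\pi}(P)\bigr)\ge C^{-1}e^{N(\gamma+A)} .
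\]
By \eqref{line}, the terms $j\ge2$ of \eqref{defect} total at most
$CNe^{N(\gamma+A-2\pi\eta)}$, which is negligible in comparison. With
Lemma~\ref{nodes}(b) we get
\[
 L(P)=\sum_{x\in\Lambda}P(x)W(x)-D(P)
 \le e^{N\gamma}\bigl(N^C-C^{-1}e^{NA}\bigr),
\]
and this is negative if $C_1$ is large.
\end{proof}

\section{The threshold}\label{critical}

It remains to find profiles along which the exponent changes sign.

\begin{theorem}\label{family}
For each $(\eps,\lambda)\in[0,1/6]\times(0,1)$ there is a profile with a saddle
such that:

\smallskip\noindent
(a) compact sets of parameters give compact families, and $\tau$, $\eta$ and $A$
are continuously differentiable in $(\eps,\lambda)$;

\smallskip\noindent
(b) $\partial\tau/\partial\lambda>0$ and $\partial A/\partial\lambda>0$;

\smallskip\noindent
(c) for each $\eps$, the exponent $A$ takes both signs.
\end{theorem}

We first deduce the main results, and give the construction in
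Section~\ref{construction}.

\begin{proof}[Proof of Theorems~\ref{thmA} and \ref{thmB}]
By Theorem~\ref{family}, $A(\eps,\cdot)$ has a unique zero $\lambda_\eps$, which is
continuous in $\eps\in[0,1/6]$. Set
\begin{equation}\label{constants}
 \tau_\eps=\tau(\eps,\lambda_\eps),\qquad
 \kappa_m=\frac{\tau_{1/(2m)}}{4m^2},\qquad \tau_*=\tau_0 .
\end{equation}
Then $4m^2\kappa_m\to\tau_*$. On a compact neighborhood of the graph of
$\lambda_\eps$, the derivative $\partial_\lambda A$ is bounded away from zero and
$\partial_\lambda\tau$ is bounded. Apply Theorem~\ref{dichotomy} with
$\lambda=\lambda_\eps\pm C_2N^{-1}\log N$, for a large constant $C_2$. It follows
that for $N\ge N_0$ the largest realizable degree is $\tau_\eps N+O(\log N)$, where
$N_0$ and the implied constant are absolute.

If $N<N_0$, choose an integer $j$ with $N_0\le jN\le2N_0$. Concatenating $j$
independent strings, or adding $j$ independent random variables, gives
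$k_{m,c}(n)\le k_{m,jc}(jn)$ and $k(\sigma,u)\le k(\sqrt j\,\sigma,ju)$. The right
sides are bounded by an absolute constant, by the case already proved.
\end{proof}

\subsection{Proof of Theorem~\ref{family}}\label{construction}

We use Jacobi's functions of modulus $\lambda$, with complete integrals $K$, $K'$,
$E$ and nome $q=e^{-\pi K'/K}$; see \cite[Chapter XXII]{WW}. Let
\[
 \Theta(v)=\prod_{j\ge1}(1-q^{2j})(1-q^{2j-1}e^{i\pi v/K})(1-q^{2j-1}e^{-i\pi v/K})
\]
and $Z=\Theta'/\Theta$. The function $Z$ is odd, is real on the real axis, has
period $2K$, and satisfies
\begin{equation}\label{Zfacts}
 Z'(v)=\dn^2v-\frac EK,\qquad
 Z(v+iK')=Z(v)+\frac{\cn v\dn v}{\sn v}-\frac{i\pi}{2K}.
\end{equation}
At $v=s+it$, each nonconstant factor of $\Theta$ has squared modulus
$1-2w\cos(\pi s/K)+w^2$, with $w>0$ independent of $s$. Hence, away from the poles,
\begin{equation}\label{ReZ}
 \Re Z(s+it)=\sin(\pi s/K)\times(\text{a smooth positive function}).
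\end{equation}

\medskip\noindent\textbf{Step 1: the profile.} Put
\[
 \beta=2\eps K,\qquad a=\eps^{-1}\sn\beta,\qquad b=\lambda a,
\]
so that $a=2K$ if $\eps=0$. The map $z=b\sn v$ takes the rectangle $|s|<K$,
$0<t<K'$ conformally onto the upper half plane. It sends $0$, $K$, $K+iK'$,
$\beta+iK'$ and $iK'$ to $0$, $b$, $a$, $1/\eps$ and $\infty$. Define $F(z)=f(v)$,
where
\begin{equation}\label{f}
 f(v)=i\pi+K\int_{-1}^1Z(v+\beta w)\,dw .
\end{equation}
For $\eps>0$ the last term is
$(2\eps)^{-1}\log\bigl(\Theta(v+\beta)/\Theta(v-\beta)\bigr)$.

As a function of $s$, $\Re Z$ is odd about $0$ and about $K$, and positive between
them; also $\beta\le K/3$. Therefore $\Re f>0$ for $0<s<K$, and $\Re f=0$ for $s=0$
and $s=K$. On these two lines $f'=\partial_s\Re f$, and \eqref{ReZ} gives
\begin{equation}\label{fprime}
 f'(it)>0\quad(0\le t<K'),\qquad f'(K+it)<0\quad(0\le t\le K').
\end{equation}
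On the bottom side $\Im f=\pi$. On the top side, \eqref{Zfacts} gives $\Im f=0$ for
$\beta<|s|\le K$. For $|s|<\beta$ the path in \eqref{f} passes below a pole of
residue one, and $\Im f=\pi/(2\eps)$.

It follows that $G=V'-F$ is real for real $|x|>a$. It is also bounded. For $\eps>0$
the logarithmic singularities of $V'$ and $F$ at $\pm1/\eps$ cancel, and for $\eps=0$
their poles at infinity cancel, since $z=2K/\sn(v-iK')$. By reflection $G$ extends
analytically to the complement of $[-a,a]$ in the sphere. It is imaginary on the
imaginary axis, so $G(\infty)=0$. Cauchy's formula now gives
\[
 G(z)=\int_{-a}^a\frac{\rho(x)\,dx}{z-x},\qquad \rho=\pi^{-1}\Im F,
\]
that is, $G=g'$. The function $\rho$ is even and equals $1$ on $[-b,b]$. By
\eqref{fprime} it decreases to $0$ on $[b,a]$. Finally
$\tau\le2a<2/\eps<\eps^{-2}$ when $\eps>0$. Thus $\rho$ is a profile.

By \eqref{fprime}, $\Im f(it)$ increases with positive derivative from $\pi$ to
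$\pi/(2\eps)\ge3\pi$. So there is exactly one saddle, the function $U(iy)$ is convex,
and
\begin{equation}\label{Amin}
 A=\min_{y\ge0}\bigl(U(iy)-2\pi y\bigr).
\end{equation}

Let $R(z)=\sqrt{(z^2-a^2)(z^2-b^2)}$, with $R\sim z^2$ at infinity. Then
$R=-a\,dz/dv$, so $RF'=-af'(v)$. For $\eps>0$ the left side tends to
$\tau-\eps^{-2}$ as $z\to\infty$. Evaluating $f'(iK')$ by \eqref{Zfacts} yields
\begin{equation}\label{tau}
 \eps^2\tau=1-\cn\beta\dn\beta-\sn\beta\;Z(\beta).
\end{equation}
The right side is analytic in $(\eps,\lambda)$ and is $O(\eps^2)$. Part (a) now
follows from \eqref{f}, \eqref{tau}, the implicit function theorem for $\eta$, and the
formula $U(z)=-\Re\int_{x_1}^zF$, valid for any $x_1\in[b,a]$.

\medskip\noindent\textbf{Step 2: monotonicity.} Let a dot denote the derivative in
$\lambda$ at fixed $\eps$ and $z$. First, $\dot a>0$. For $\eps=0$ this says $\dot K>0$.
For $\eps>0$, the number $\eps a$ is the $2\eps$-quantile of the probability density
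on $(0,1)$ proportional to $((1-w^2)(1-\lambda^2w^2))^{-1/2}$. The logarithmic
$\lambda$-derivative of this density is strictly increasing in $w$ and has mean zero.
The distribution function therefore has negative $\lambda$-derivative, and the
quantile has positive derivative.

By the chain rule,
\begin{equation}\label{chain}
 R\dot G=-R\dot F=-R\,\partial_\lambda f-af'(v)\,\partial_\lambda(b\sn v),
\end{equation}
where the partial derivatives are at fixed $v$. Hence $R\dot G$ is bounded near
$\pm a$ and $\pm b$. For real $x$ with $b<|x|<a$ we have $\Re G=V'$, so $\dot G$ is
imaginary there, as is $R$. For $|x|<b$ and $|x|>a$ we have $\Im G=-\pi$ and $\Im G=0$
respectively, so $\dot G$ and $R$ are real. Thus $R\dot G$ extends to an entire
function. Since $\dot G=\dot\tau/z+O(z^{-3})$ at infinity,
\[
 \dot G(z)=\dot\tau\,z/R(z).
\]
At $v=K+iK'$ we have $dz/dv=0$, and so $\partial_\lambda(b\sn v)=\dot a$. Evaluating
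\eqref{chain} there gives $\dot\tau=-f'(K+iK')\,\dot a$, which is positive by
\eqref{fprime}.

Let $r(z)=R(z)/(z^2-a^2)=\lambda\cn v/\dn v$. Along the path from $b$ to $0$ and then
up the imaginary axis, $r$ increases from $0$ to $1$. Differentiation shows that
\begin{equation}\label{green}
 \frac d{dz}\artanh r(z)=\frac z{R(z)}.
\end{equation}
Since $\eta$ is the minimizer in \eqref{Amin}, and $\dot G$ is imaginary on $(b,a)$,
\[
 \dot A=\dot U(i\eta)=\Re\int_b^{i\eta}\dot G\,dz=\dot\tau\,\artanh r(i\eta)>0 .
\]
This proves (b).

\medskip\noindent\textbf{Step 3: the change of sign.} We have
\begin{equation}\label{ImF}
 \partial_yU(iy)=\eps^{-1}\arctan(\eps y)+\int\frac{y\,\rho(x)\,dx}{x^2+y^2}\le y+\pi ,
\end{equation}
and, because $U(b)=0$,
\begin{equation}\label{U0}
 U(0)=V(b)-\int\log\frac{|b-x|}{|x|}\,\rho(x)\,dx .
\end{equation}
As $\lambda\to0$, $a$ stays bounded and $b\to0$, so $U(0)\to0$. By \eqref{Amin} and
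\eqref{ImF}, $A\le U(0)-\pi^2/2$, which is then negative.

Now let $\lambda\to1$, so that $K\to\infty$. If $\eps=0$ then $b\sim a\to\infty$, and the
integral in \eqref{U0} is at most $\int_{-a}^a\log(2a/|x|)\,dx=O(a)$. Hence
$U(0)\to\infty$. Also $\partial_yU(iy)\ge y$, so $A\ge U(0)-2\pi^2>0$ eventually.

If $\eps>0$ then $\artanh(\eps a)\ge\beta\to\infty$, so $a,b\to1/\eps$ and $\rho$ tends
boundedly to the indicator of $(-1/\eps,1/\eps)$. For that density $g'=2\eps V'-i\pi$.
Writing $\eps y=\tan\psi$, we find that the convex function $U(iy)-2\pi y$ converges
locally uniformly to
\begin{multline*}
 (1-2\eps)\bigl(V(1/\eps)-V(iy)\bigr)-\pi y\\
 =\eps^{-2}\Bigl[(1-2\eps)\bigl(\log(2\cos\psi)+\psi\tan\psi\bigr)-\pi\eps\tan\psi\Bigr].
\end{multline*}
The limit has its unique minimum at $\psi=\pi\eps/(1-2\eps)\le\pi/4$. Therefore
$A\to\eps^{-2}(1-2\eps)\log(2\cos\psi)>0$. This proves (c). \qed

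\subsection{Explicit formulas for the constants}\label{explicit}

Since $F(i\eta)=2\pi i$ and $F(b)=i\pi$, integration by parts gives
\[
 A=\Re\int_b^{i\eta}(2\pi i-F)\,dz=\Re\int_b^{i\eta}zF'(z)\,dz .
\]
Let $\eps>0$. The function $RF'$ is real on the real axis and bounded near $\pm a$ and
$\pm b$. Its only poles come from $V''$, and so
\[
 RF'=\tau-\eps^{-2}+\frac{R(1/\eps)}{1-\eps^2z^2}.
\]
Using $\cn^2\beta/\dn^2\beta=(1-\eps^2a^2)/(1-\eps^2b^2)$, one checks that
\[
 \frac d{dz}\artanh\Bigl(r(z)\frac{\cn\beta}{\dn\beta}\Bigr)
 =\frac{\eps^2R(1/\eps)\,z}{(1-\eps^2z^2)R(z)} .
\]
With \eqref{green}, and writing $r=r(i\eta)$, we obtain
\begin{equation}\label{Aformula}
 \eps^2A=\artanh\Bigl(r\frac{\cn\beta}{\dn\beta}\Bigr)-(1-\eps^2\tau)\artanh r .
\end{equation}
The case $\eps=0$ of \eqref{tau} and \eqref{Aformula} follows by continuity. We can now
restate \eqref{constants}. In both cases below $r=\lambda\cn(it)/\dn(it)$, and the two
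equations have exactly one solution with $0<\lambda<1$ and $0<t<K'$.

\begin{itemize}
\item For $m\ge3$ put $\beta=K/m$. Then $\kappa_m=1-\cn\beta\dn\beta-\sn\beta\,Z(\beta)$,
where
\[
 \arg\Theta(\beta+it)=\frac\pi{2m},\qquad
 \artanh\Bigl(r\frac{\cn\beta}{\dn\beta}\Bigr)=(1-\kappa_m)\artanh r .
\]
\item In the Gaussian case $\tau_*=4KE-2(1-\lambda^2)K^2$, where
\[
 2KZ(it)=i\pi,\qquad \tau_*\artanh r=\frac{2(1-\lambda^2)K^2\,r}{1-r^2}.
\]
\end{itemize}
The values quoted in Section~\ref{intro} correspond to $q\approx0.29$ for $m=3$,
$q\approx0.22$ for $m=4$, and $q\approx0.164$ for the Gaussian.

\begin{remark}
(a) By taking marginals and products, Theorem~\ref{thmB} holds unchanged for the
moments of total degree at most $k$ of a Gaussian with covariance $\sigma^2I$, realized
on $\ZZ^d$. Thus the least lattice temperature at which positive weights can reproduce
the Maxwellian to order $k$ is $k/\tau_*+O(\log k)$, in every dimension.

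\smallskip\noindent
(b) Theorem~\ref{thmA} bounds the strength of any binary orthogonal array whose row
weights are congruent modulo $m$. For doubly even self-dual codes, bounds slightly below
$\kappa_4n$ are known \cite{KL,Rains}; these make use of self-duality.
\end{remark}

\section{A more general problem: the law modulo $m$}\label{general}

To prove Theorem~\ref{thmC} we apply Sections~\ref{setup} and \ref{profiles} with modulus
one. Thus $\eps=1/2$, $N=n/4$, and $W$ restricted to $\Lambda=\ZZ-n/2$ is the law of
$X=S_n-n/2$. For $0<\psi<\pi/2$ put $b=0$, $a=2\sin\psi$ and
\[
 F(z)=2\artanh\frac{\sqrt{z^2-a^2}}{2\cos\psi}.
\]
Both $\sqrt{z^2-a^2}$ and $\artanh$ map the open first quadrant into itself. The function
$V'-F$ is bounded, is real for real $|x|>a$, and behaves as $4(1-\cos\psi)/z$ at infinity.
As in Step 1 of Section~\ref{construction}, $F$ therefore belongs to the profile
\[
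 \rho(x)=\frac2\pi\arctan\frac{\sqrt{a^2-x^2}}{2\cos\psi}\qquad(|x|\le a).
\]
Since $F(0)=2i\psi$, we have
\begin{equation}\label{free}
 \tau N=(1-\cos\psi)n,\qquad U(i\eta)=2\psi\eta+o(\eta)\quad(\eta\to0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(a) Take $2\psi=\theta_\kappa$, so that $|Y|\le\lfloor\kappa n\rfloor$. Let $H$ be the
polynomial of degree less than $|Y|$ which interpolates $e^{iN\theta z}$ at the roots of
$\Omega$. For real $s$, Hermite's formula reads
\[
 e^{iN\theta s}-H(s)=\frac{\Omega(s)}{2\pi i}\int\frac{e^{iN\theta z}\,dz}{\Omega(z)(z-s)},
\]
the integral being over the boundary of the strip $|\Im z|<\eta$. The function
$\Re g(x+i\eta)$ grows like $\tau\log|x|$. It is nondecreasing in $|x|$, because $\rho$ is a
mixture of indicators of symmetric intervals. By Lemma~\ref{nodes}(a), for fixed $\eta$,
\[
 |e^{iN\theta s}-H(s)|\le C\,|\Omega(s)|\,e^{N(\theta\eta-\Re g(i\eta))} .
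\]
By \eqref{free}, $\Re g(i\eta)=\gamma+\theta_\kappa\eta+o(\eta)$. For small fixed $\eta$ the
right side is thus at most $C|\Omega(s)|e^{-N(\gamma+\delta_1)}$, with $\delta_1>0$.

Take $s=(|x|-n/2)/N$, where $x$ is $\lfloor\kappa n\rfloor$-wise uniform. Then
$\Omega(s)\ge0$, and $H(s)$ and $\Omega(s)$ have the same expectations as for independent
bits. Lemma~\ref{nodes}(b) gives
\[
 |\EE e^{i\theta|x|}-\EE e^{i\theta S_n}|\le N^Ce^{-\delta_1N},
\]
and $|\EE e^{i\theta S_n}|=\cos^n(\theta/2)$.

\smallskip\noindent
(b) Let $\theta'$ be the least multiple of $2\pi/m$ exceeding $\theta_\kappa$, and choose
$\psi$ with $\theta_\kappa<2\psi<\min(\theta',\pi)$. Then $|Y|>\kappa n$ for large $n$. By
\eqref{free} we may fix $\eta$ with $U(i\eta)-\theta'\eta=-3\delta_1<0$. Put
$\omega=e^{-\delta_1N}$ and
\[
 h(x)=\omega+(1-\omega)\,m\,p(x+n/2)\qquad(x\in\Lambda).
\]
By the hypothesis on $p$, we have $h(x)=1+\sum_\theta h_\theta e^{i\theta x}$, with fewer than
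$m$ terms, $|h_\theta|\le1$ and $\theta'\le|\theta|\le\pi$. By Lemma~\ref{poisson},
\[
 D_h(P):=\sum_{x\in\Lambda}P(x)h(x)W(x)-L(P)=\sum_\theta h_\theta I_\theta(P),
\]
so \eqref{lagrange} gives $|D_h(l_y)|\le\omega^2W(y)$ for large $n$. Since $h\ge\omega$, the
measure
\[
 \mu=\sum_{x\in\Lambda}h(x)W(x)\delta_x-\sum_{y\in Y}D_h(l_y)\delta_y
\]
is nonnegative. As with \eqref{mu}, it realizes degree $|Y|-1$, and so it defines a
$\lfloor\kappa n\rfloor$-wise uniform string. The second sum has total variation at most
$\omega^2$. Each residue of $S_n$ has probability $1/m+O(\cos^n(\pi/m))$. Hence the residue
$t$ of the weight has probability $p(t)+O(\omega+m\cos^n(\pi/m))$.
\end{proof}

\begin{remark}\label{last}
(a) For odd $m\ge3$ the highest frequency on $\ZZ/m\ZZ$ is $\pi(m-1)/m$, which equals
$\theta_\kappa$ when $\kappa=1-\sin(\pi/2m)$. Above this value, Theorem~\ref{thmC}(a) gives
equidistribution with exponentially small error. Below it, Theorem~\ref{thmC}(b) applies to
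$p(t)=(1+\cos(\pi(m-1)t/m))/m$, for which one residue has probability $2/m$.

\smallskip\noindent
(b) Let $m\ge3$. If $\kappa<1-\cos(\pi/m)$ then every $p$ is allowed in Theorem~\ref{thmC}(b),
including a point mass. If $\kappa>1-\cos(\pi/m)$ then $\EE e^{2\pi i|x|/m}\to0$, so no
residue has probability greater than $1/2+o(1)$.
\end{remark}

\appendix
\section{Estimates for the weight}\label{app}

Let $d(z)$ be the distance from $z$ to the real rays $|x|\ge1/\eps$, and suppose that $N\ge1$.
The constants below are absolute.

\begin{lemma}\label{weight}
(a) If $Nd(z)\ge1$ then
\begin{equation}\label{stirling}
 W(Nz)=\frac{\exp\bigl(-NV(z)+O(1)\bigr)}{\sqrt{2\pi N(1-\eps^2z^2)}} .
\end{equation}
Moreover $|1-\eps^2z^2|^{-1/2}\le|z|/\Im z$ for $\Im z>0$.

\smallskip\noindent
(b) If $Ns\in\Lambda$ then
\begin{equation}\label{entropy}
 W(Ns)\le C(1+|s|)\,e^{-N\Re V(s)} .
\end{equation}
\end{lemma}

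\begin{proof}
Only the binomial case needs proof. Here
\[
 NV(z)=\frac n2\bigl[(1+\eps z)\log(1+\eps z)+(1-\eps z)\log(1-\eps z)\bigr].
\]

\noindent
(a) The integral form of the remainder in Stirling's formula gives
$\Gamma(1+w)=\sqrt{2\pi w}\,(w/e)^we^{O(1)}$ whenever $w$ has distance at least one from
$(-\infty,0]$. Apply this to $w=n$ and to $w=n/2\pm mNz=\frac n2(1\pm\eps z)$; for the latter
the distance is at least $mNd(z)$. This proves \eqref{stirling}. The points $\pm1$ have
distance $\Im z/|z|$ from the line through $0$ and $z$, which gives the second assertion.

\smallskip\noindent
(b) For $|s|\le m$ use \eqref{stirling}. For $m\le|s|\le2m$, the entropy bound for binomial
coefficients gives $W(Ns)\le me^{-NV(s)}$. For $|s|>2m$ we have $W(Ns)=0$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Ak} N. I. Akhiezer, \emph{Elements of the Theory of Elliptic Functions}, Amer. Math.
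Soc., 1990.

\bibitem{BHLV} R. Boppana, J. H\aa stad, C. H. Lee and E. Viola, Bounded independence versus
symmetric tests, \emph{ACM Trans. Comput. Theory} 11 (2019), no. 4. Preliminary version: Bounded
independence vs. moduli, RANDOM 2016.

\bibitem{DILV} H. Derksen, P. Ivanov, C. H. Lee and E. Viola, Pseudorandomness, symmetry,
smoothing: II, arXiv:2407.12110.

\bibitem{DK} M. R. Douglas and V. A. Kazakov, Large $N$ phase transition in continuum QCD$_2$,
\emph{Phys. Lett. B} 319 (1993), 219--230.

\bibitem{DS} P. D. Dragnev and E. B. Saff, Constrained energy problems with applications to
orthogonal polynomials of a discrete variable, \emph{J. Anal. Math.} 72 (1997), 223--259.

\bibitem{GM} D. J. Gross and A. Matytsin, Instanton induced large $N$ phase transitions in two-
and four-dimensional QCD, \emph{Nuclear Phys. B} 429 (1994), 50--74.

\bibitem{IKLS} M. Infusino, T. Kuna, J. L. Lebowitz and E. R. Speer, The truncated moment problem
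on $\mathbb N_0$, \emph{J. Math. Anal. Appl.} 452 (2017), 443--468.

\bibitem{IO} M. Infusino and L. Onnis, The truncated $\ZZ$-moment problem, arXiv:2611.34748.

\bibitem{KCA} I. Karlin, S. S. Chikatamarla and P. Asinari, Factorization symmetry in lattice
Boltzmann simulations, arXiv:0911.5529.

\bibitem{KS} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis
and Statistics}, Interscience, 1966.

\bibitem{KL} I. Krasikov and S. Litsyn, An improved upper bound on the minimum distance of
doubly-even self-dual codes, \emph{IEEE Trans. Inform. Theory} 46 (2000), 274--278.

\bibitem{LV} C. H. Lee and E. Viola, Some limitations of the sum of small-bias distributions,
\emph{Theory Comput.} 13 (2017), no. 16, 1--23.

\bibitem{LM} T. L\'evy and M. Ma\"\i da, On the Douglas--Kazakov phase transition, arXiv:1503.00502.

\bibitem{LW} K. Liechty and D. Wang, Nonintersecting Brownian motions on the unit circle,
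\emph{Ann. Probab.} 44 (2016), 1134--1211.

\bibitem{Rains} E. M. Rains, New asymptotic bounds for self-dual codes and lattices, \emph{IEEE
Trans. Inform. Theory} 49 (2003), 1261--1274.

\bibitem{Ra} E. A. Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal
polynomials of a discrete variable, \emph{Sb. Math.} 187 (1996), 1213--1228.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed.,
Cambridge University Press, 1927.

\end{thebibliography}}

\end{document}
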